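\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\AREA}{\operatorname{area}}
\newcommand{\DIAM}{\operatorname{diam}}
\newcommand{\INT}{\operatorname{int}}
\newcommand{\BD}{\operatorname{bd}}

\begin{document}

\title[Glass-cut self-affine discs]{A short proof of the classification of glass-cut self-affine discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n \ge 2$, Richter determined the topological discs that can be divided into $n$ affine images of themselves by successive straight cuts. We give a short, self-contained proof of his theorem. A count of boundary arcs shows directly that every such disc is a polygon. This replaces both the original proof of convexity and the appeal to the theorem that self-affine convex discs are polygons. The exceptional behaviour of kites for $n=5$ is reduced to one inequality, and the three non-trapezoidal families for $n=3$ come from two equations, without an enumeration of dissection trees.
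\end{abstract}

\subjclass[2010]{52C20 (primary); 05B45; 51N10; 52B45 (secondary).}
\keywords{Topological disc; self-affine; glass-cut dissection; convex quadrangle}

\maketitle


\section{Background and main result}

By a \emph{topological disc} we mean a Jordan curve in the plane together with the region it encloses. A \emph{glass-cut}, or simply a \emph{cut}, of a disc $D$ is a segment that has its ends on the boundary of $D$ and all its other points in the interior. It splits $D$ into two discs, which may be cut in turn. After $n-1$ cuts one has a \emph{gc-dissection} of $D$ into $n$ \emph{pieces}. A \emph{copy} of $D$ is an image of $D$ under an affine bijection of the plane. We say that $D$ is \emph{$n$-gc-self-affine} if it has a gc-dissection into $n$ copies of itself, and \emph{gc-self-affine} if this holds for some $n \ge 2$.

Dissections of convex polygons into copies of themselves, with no restriction on the cuts, were studied by Hertel \cite{hertel2000} and by Hertel and Richter \cite{hertel_richter2010}. Richter \cite{richter2012} proved that a convex disc with such a dissection must be a polygon. For glass-cuts he later obtained the following complete answer, which assumes neither convexity nor any regularity of the boundary. Parallelograms count as trapezoids, and an \emph{affine kite} is a copy of a convex quadrangle that is symmetric with respect to a diagonal.

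\begin{thm}[{Richter \cite[Theorem 1]{richter2024}}]\label{thm:main}
Let $n \ge 2$ be an integer.
\begin{enumerate}
\item[(i)]
No topological disc other than a triangle or a convex quadrangle is gc-self-affine.
\item[(ii)]
All triangles are $n$-gc-self-affine.
\item[(iii)]
For even $n$, the $n$-gc-self-affine convex quadrangles are exactly the trapezoids.
\item[(iv)]
For odd $n \ge 7$, all convex quadrangles are $n$-gc-self-affine.
\item[(v)]
The convex quadrangles that fail to be $5$-gc-self-affine are exactly the affine kites other than parallelograms.
\item[(vi)]
The $3$-gc-self-affine convex quadrangles form the four one-parameter families listed in Theorem~\ref{thm:three}.
\end{enumerate}
\end{thm}

Richter and Zimmermann \cite{richter_zimmermann2025} use part (vi) in their classification of arbitrary dissections of convex quadrangles into three copies, and they record earlier appearances of the individual families. We know of no proof of Theorem~\ref{thm:main} other than the one in \cite{richter2024}. Ours is simpler at three points and relies on no result of the papers above.

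First, in \cite{richter2024} part (i) needs six lemmas on limits of nested pieces to establish convexity, and then the theorem of \cite{richter2012}. We prove first that the disc is a polygon, by counting boundary arcs in a dissection whose pieces have comparable areas. Convexity then follows by counting reflex angles. Second, the negative statement in (v) is proved in \cite{richter2024} by computing along five dissection trees. We show that already the first cut is impossible. Third, for (vi) we replace the nine trees of \cite{richter2024} by the condition that one pair of numbers occurs in a short list.

Several ingredients are due to \cite{richter2024} and are only reproved here. These are the parameters $(\alpha,\beta)$ with their product rule and the criterion for kites, Lemma~\ref{lem:opposite}, the parity argument for (iii), the dissections for odd $n \ge 5$ (in a slightly unified form), and the check that the equations for $n=3$ have unique solutions. The uses of a fixed ball inside the disc, of vertex numbers, and of the decrease of parameters under glueing also have counterparts there.

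Sections~\ref{sec:polygon} and~\ref{sec:reduction} prove (i) and (ii). Section~\ref{sec:parameters} describes the effect of a cut on a quadrangle. Part (iii) is proved in Section~\ref{sec:even}, parts (iv) and (v) in Section~\ref{sec:odd}, and part (vi) in Section~\ref{sec:three}.

We write $\INT(X)$, $\BD(X)$, $\DIAM(X)$ and $\AREA(X)$ for the interior, boundary, diameter and Lebesgue measure of $X \subseteq \mathbb R^2$. The Euclidean norm and inner product are $|\cdot|$ and $\langle\cdot,\cdot\rangle$.


\section{Every gc-self-affine disc is a polygon\label{sec:polygon}}

The idea is to find a piece that is long compared with its arcs on $\BD(D)$ and has a bounded number of other sides. When that piece is mapped back onto $D$, the short arcs become almost straight.

\begin{lem}\label{lem:polygon}
Every gc-self-affine disc $D$ is a polygon.
\end{lem}

\begin{proof}
We scale $D$ to area $1$ and fix a gc-dissection of $D$ into at least two copies of itself. Let $\delta>0$ be the smallest area of these copies. We also fix a closed circular disc $B \subseteq \INT(D)$, of area $b$ and at distance $r>0$ from $\BD(D)$, and an integer $m \ge \frac{8}{\delta b}$.

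\emph{Step 1. Many pieces meet $B$ and have at most $m$ boundary arcs.}
Let $0<t<1$. Starting from $D$, we replace any piece $\varphi(D)$ of area greater than $t$ by the image of the fixed dissection under the affine map $\varphi$, and repeat. All pieces that arise have area at least $\delta t$. Their areas add up to $1$, because different pieces meet only on cuts. So the process ends with a gc-dissection into $N \le \frac{1}{\delta t}$ copies of $D$, each of area at most $t$. At least $\frac{b}{t}$ of them meet $B$.

Divide $\BD(D)$ into two arcs and then perform the $N-1$ cuts one by one. Each end of a cut splits at most one boundary arc of the piece being cut, and the cut itself becomes a new arc of both resulting pieces. Thus the numbers of boundary arcs of the $N$ pieces add up to at most $2+4(N-1) \le 4N$. Every arc is either a segment contained in a cut or a part of $\BD(D)$. We call arcs of the second kind \emph{outer}. Together they form a subdivision of $\BD(D)$.

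At most $\frac{4N}{m} \le \frac{b}{2t}$ pieces have more than $m$ arcs. Hence at least $\frac{b}{2t}$ pieces meet $B$ and have at most $m$ arcs.

\emph{Step 2. The boundary of $D$ is close to $m$ lines.}
Let $\varepsilon>0$. A parametrization of the Jordan curve $\BD(D)$ is uniformly continuous. Therefore the number of arcs of diameter greater than $\varepsilon$ in a subdivision of $\BD(D)$ has an upper bound depending only on $D$ and $\varepsilon$. We choose $t$ so small that $\frac{b}{2t}$ exceeds this bound. Then some piece $\varphi(D)$ meets $B$, has at most $m$ arcs, and has no outer arc of diameter greater than $\varepsilon$.

Put $c=\DIAM(D)/r$ and let $\Gamma$ be an arc of that piece. We claim that $\varphi^{-1}(\Gamma)$ lies within distance $c\varepsilon$ of a line that meets $D$. This is clear if $\Gamma$ is a segment. If $\Gamma$ is outer, then $\varphi(D)$ meets both $B$ and $\BD(D)$, so $\DIAM(\varphi(D)) \ge r$. Hence the linear part $A$ of $\varphi$ has operator norm $\|A\| \ge \frac1c$. Take a unit vector $u$ with $|A^{\mathsf T}u|=\|A\|$. For all $x,y \in \varphi^{-1}(\Gamma)$,
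\[
|\langle x-y,A^{\mathsf T}u\rangle|=|\langle \varphi(x)-\varphi(y),u\rangle| \le \varepsilon.
\]
So $\varphi^{-1}(\Gamma)$ lies within distance $\varepsilon/\|A\| \le c\varepsilon$ of the line through $y$ perpendicular to $A^{\mathsf T}u$, as claimed.

The sets $\varphi^{-1}(\Gamma)$ cover $\BD(D)$. Thus there are $m$ lines, not necessarily distinct, that meet $D$ and whose union is within distance $c\varepsilon$ of every point of $\BD(D)$.

\emph{Step 3. Passage to the limit.}
Neither $m$ nor $c$ depends on $\varepsilon$, and the lines meeting $D$ form a compact family. Letting $\varepsilon \to 0$ along a suitable sequence, we obtain $m$ lines that cover $\BD(D)$. Each of the open cells into which they divide the plane misses $\BD(D)$, so it lies inside or outside $D$. Being the closure of its interior, $D$ is the union of the closures of some bounded cells. Hence $D$ is a polygon.
\end{proof}


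\section{From polygons to triangles and convex quadrangles\label{sec:reduction}}

A cut of a polygon, convex or not, raises the total number of vertices by at most four. Indeed, each of its two ends is a vertex of at most two new pieces, and all other vertices are inherited by exactly one piece. Consequently, if a $k$-gon has a gc-dissection into $n$ polygons with $l$ vertices each, then
\begin{equation}\label{eq:count}
nl \le k+4(n-1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
Let $D$ be $n$-gc-self-affine with $n \ge 2$. By Lemma~\ref{lem:polygon} it is a $k$-gon for some $k$, and \eqref{eq:count} with $l=k$ gives $k \le 4$.

Suppose that $D$ has $\varrho$ reflex angles, that is, inner angles greater than $\pi$. Every copy of $D$ has the same number. When an end of a cut divides an angle, at most one of the two parts is reflex, and only if the divided angle was reflex. So cuts never increase the total number of reflex angles, and $n\varrho \le \varrho$. Hence $\varrho=0$ and $D$ is convex.

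For (ii), make $n-1$ cuts through one vertex of the triangle.
\end{proof}

\begin{lem}\label{lem:opposite}
In a gc-dissection of a convex quadrangle into quadrangles, every cut splits a convex quadrangle into two convex quadrangles and joins inner points of opposite sides.
\end{lem}

\begin{proof}
By \eqref{eq:count} with $l=4$, every intermediate piece has at least four vertices. A cut of a convex quadrangle gives two convex polygons with at most eight vertices in total, so both are quadrangles. This happens only if the cut joins inner points of opposite sides. The claim follows by induction.
\end{proof}

From now on all quadrangles are convex. A trapezoid is determined up to affine maps by the ratio of the lengths of its parallel sides. Dividing both of these sides into $n$ equal parts and joining corresponding points, we see that \emph{every trapezoid is $n$-gc-self-affine for every $n$}. It remains to treat non-trapezoids.


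\section{Parameters of quadrangles and of their parts\label{sec:parameters}}

Given a side of a quadrangle, take the distances of its two ends from the line through the opposite side and divide the smaller by the larger. We call the result the \emph{ratio} of the side. It is an affine invariant in $(0,1]$, and it equals $1$ exactly if the two sides are parallel. The ratios of two opposite sides form a \emph{pair} of the quadrangle. So every quadrangle has two pairs. We disregard the order within a pair.

For $\alpha,\beta \in (0,1)$, let $Q(\alpha,\beta)$ be the quadrangle with vertices
\[
a=(1,0),\qquad b=(\alpha,0),\qquad c=(0,\beta),\qquad d=(0,1),
\]
see Figure~\ref{fig:cut}. Its sides $ab$ and $cd$ have the ratios $\alpha$ and $\beta$. Conversely, every quadrangle with a pair $(\alpha,\beta) \ne (1,1)$ is a copy of $Q(\alpha,\beta)$. To see this, map the intersection of the lines through the two sides to the origin, and the ends farther from that point to $a$ and $d$. The quadrangle $T(\gamma)=Q(\gamma,\gamma)$ is a trapezoid whose parallel sides have lengths in the proportion $\gamma:1$.

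\begin{figure}
\begin{center}
\begin{tikzpicture}[xscale=6,yscale=3.4]
\draw[thick] (1,0)--(.25,0)--(0,.35)--(0,1)--cycle;
\draw (.55,0)--(0,.7);
\draw[dotted] (.25,0)--(0,0)--(0,.35);
\draw
  (1,0) node[below] {$a=(1,0)$}
  (.25,0) node[below] {$b=(\alpha,0)$}
  (.55,0) node[below] {$(\alpha_1,0)$}
  (0,.35) node[left] {$c=(0,\beta)$}
  (0,.7) node[left] {$(0,\beta_1)$}
  (0,1) node[left] {$d=(0,1)$}
  (.5,.28) node {$Q_1$}
  (.23,.22) node {$Q_2$};
\end{tikzpicture}
\end{center}
\caption{The quadrangle $Q(\alpha,\beta)$ and a cut.\label{fig:cut}}
\end{figure}

The doubled areas of the triangles $abc$, $acd$, $abd$, $bcd$ are
\begin{equation}\label{eq:areas}
(1-\alpha)\beta,\qquad 1-\beta,\qquad 1-\alpha,\qquad \alpha(1-\beta).
\end{equation}
Let $\alpha \le \beta$. Then the ratio of $ad$ is $\AREA(bcd)/\AREA(abc)$ and the ratio of $bc$ is $\AREA(acd)/\AREA(abd)$. So the \emph{second pair} of $Q(\alpha,\beta)$ is
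\begin{equation}\label{eq:second}
\left(\frac{\alpha(1-\beta)}{(1-\alpha)\beta},\,\frac{1-\beta}{1-\alpha}\right)=(\kappa\alpha,\kappa\beta),
\qquad\text{where}\quad \kappa=\frac{1-\beta}{(1-\alpha)\beta}.
\end{equation}
In particular, the smaller entry divided by the larger one is the same for both pairs of a quadrangle $Q$. We call this number the \emph{quotient} $q(Q)$. It equals $1$ exactly for trapezoids. Every non-trapezoid is a copy of some $Q(\alpha,\beta)$ with $\alpha<\beta$, and also of $Q(\kappa\alpha,\kappa\beta)$. Exchanging the roles of its two pairs replaces $\kappa$ by $\frac1\kappa$.

A quadrangle is an affine kite if and only if one diagonal bisects the other, or equivalently, one diagonal halves the area. Among trapezoids only the parallelograms have this property. If $\alpha<\beta$, then \eqref{eq:areas} shows that $bd$ never halves the area and that $ac$ does so exactly if $\kappa=1$. Thus \emph{the affine kites other than parallelograms are the non-trapezoids with $\kappa=1$}.

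\begin{lem}\label{lem:product}
Let a cut split a quadrangle $Q$ into $Q_1$ and $Q_2$ by joining inner points of opposite sides with ratios $\alpha$ and $\beta$. Let $\alpha_i$ and $\beta_i$ be the ratios of the sides of $Q_i$ contained in these two sides. Then
\[
\alpha=\alpha_1\alpha_2,\qquad \beta=\beta_1\beta_2,
\]
and the six numbers are all equal to $1$ or all less than $1$. Conversely, for arbitrary $\alpha_1,\alpha_2,\beta_1,\beta_2 \in (0,1)$, the quadrangle $Q(\alpha_1\alpha_2,\beta_1\beta_2)$ can be cut into copies of $Q(\alpha_1,\beta_1)$ and $Q(\alpha_2,\beta_2)$.
\end{lem}

\begin{proof}
If the two sides are parallel, all six ratios are $1$. Otherwise we may take $Q=Q(\alpha,\beta)$. For any $\alpha_1 \in (\alpha,1)$ and $\beta_1 \in (\beta,1)$, the cut from $(\alpha_1,0)$ to $(0,\beta_1)$ produces $Q(\alpha_1,\beta_1)$ and the image of $Q(\alpha/\alpha_1,\beta/\beta_1)$ under $(\xi,\eta) \mapsto (\alpha_1\xi,\beta_1\eta)$. This proves both claims.
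\end{proof}

In the rest of the paper, $0<\alpha<\beta<1$ and $\kappa$ is given by \eqref{eq:second}.

\begin{lem}\label{lem:two}
A quadrangle can be cut into two copies of $Q(\alpha,\beta)$ if and only if it is a copy of $T(\kappa^j\alpha\beta)$ or of $Q(\kappa^j\alpha^2,\kappa^j\beta^2)$ for some $j \in \{0,1,2\}$.
\end{lem}

\begin{proof}
In Lemma~\ref{lem:product}, each of the two copies contributes the pair $(\alpha,\beta)$ or the pair $(\kappa\alpha,\kappa\beta)$, in either order. The possible products are those listed.
\end{proof}


\section{Even $n$ admits only trapezoids\label{sec:even}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Trapezoids were settled in Section~\ref{sec:reduction}. In the situation of Lemma~\ref{lem:product} we have $\log q(Q)=\pm\log q(Q_1)\pm\log q(Q_2)$. If $Q$ is $n$-gc-self-affine, then by Lemma~\ref{lem:opposite} this applies to every cut, and so
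\[
\log q(Q)=(\sigma_1+\dots+\sigma_n)\log q(Q)
\]
with signs $\sigma_i \in \{-1,1\}$. For a non-trapezoid $\log q(Q) \ne 0$. Then the signs add up to $1$, and $n$ is odd.
\end{proof}


\section{Quadrangles for odd $n \ge 5$\label{sec:odd}}

\begin{lem}\label{lem:trapezoid}
If $\alpha\beta<\gamma<1$ and $k \ge 4$ is even, then $T(\gamma)$ has a gc-dissection into $k$ copies of $Q(\alpha,\beta)$.
\end{lem}

\begin{proof}
Put $\tau=\alpha\beta$. The numbers $u=\frac{1-\gamma\tau}{1-\tau^2}$ and $v=\frac{\gamma-\tau}{1-\tau^2}$ are positive and satisfy $u+\tau v=1$ and $\tau u+v=\gamma$. So a trapezoid with parallel sides of lengths $1$ and $\gamma$ can be cut into one with parallel sides $u$, $\tau u$ and one with parallel sides $\tau v$, $v$. Both are copies of $T(\tau)$. Cut the first into $\frac k2-1$ copies of itself, and then cut each of the $\frac k2$ trapezoids into two copies of $Q(\alpha,\beta)$ by Lemma~\ref{lem:two}.
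\end{proof}

\begin{lem}\label{lem:complete}
Let $1<\lambda<\frac1\beta$. If $Q(\lambda\alpha,\lambda\beta)$ has a gc-dissection into $m \ge 1$ copies of $Q(\alpha,\beta)$, then $Q(\alpha,\beta)$ is $n$-gc-self-affine for $n=m+4,m+6,\ldots$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:product}, $Q(\alpha,\beta)$ can be cut into copies of $Q(\lambda\alpha,\lambda\beta)$ and $T(\frac1\lambda)$. Since $\alpha\beta<\frac1\lambda<1$, Lemma~\ref{lem:trapezoid} applies to the latter.
\end{proof}

\begin{lem}\label{lem:kite}
If $\kappa=1$, then $Q(\alpha,\beta)$ is not $5$-gc-self-affine.
\end{lem}

\begin{proof}
Suppose that it is. Both of its pairs equal $(\alpha,\beta)$. By Lemmas~\ref{lem:opposite} and~\ref{lem:product}, each of the two quadrangles produced by the first cut therefore has a pair with both entries strictly between $\alpha$ and $1$.

One of these quadrangles consists of at most two of the five pieces. By Lemma~\ref{lem:two} it is a copy of $Q(\alpha,\beta)$, $T(\alpha\beta)$ or $Q(\alpha^2,\beta^2)$. The pairs of these three quadrangles are $(\alpha,\beta)$, $(\alpha\beta,\alpha\beta)$, $(1,1)$, $(\alpha^2,\beta^2)$, and the second pair of $Q(\alpha^2,\beta^2)$. By \eqref{eq:second} the last one has the entry
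\[
\frac{\alpha^2(1-\beta^2)}{(1-\alpha^2)\beta^2}=\kappa\alpha\cdot\frac{\alpha+\alpha\beta}{\beta+\alpha\beta}<\alpha.
\]
So none of them has both entries strictly between $\alpha$ and $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv) and (v)]
We only have to consider non-trapezoids $Q(\alpha,\beta)$. If $\kappa \ne 1$, we may assume $\kappa>1$ by exchanging the two pairs. As $Q(\kappa\alpha,\kappa\beta)$ is a copy of $Q(\alpha,\beta)$, Lemma~\ref{lem:complete} with $\lambda=\kappa$ and $m=1$ covers all odd $n \ge 5$.

Now let $\kappa=1$. Lemma~\ref{lem:kite} excludes $n=5$. The quadrangle $R=Q(\alpha^2\beta,\alpha\beta^2)$ can be cut into copies of $Q(\alpha,\beta)$ and $T(\alpha\beta)$, and hence into three copies of $Q(\alpha,\beta)$. Its second pair has the quotient $\frac\alpha\beta$, so it equals $(\lambda\alpha,\lambda\beta)$ for some $\lambda>0$. By \eqref{eq:second},
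\[
1>\lambda\beta=\frac{1-\alpha\beta^2}{1-\alpha^2\beta}
=\frac{1-\beta}{1-\alpha}+\frac{(\beta-\alpha)(1-\alpha\beta)}{(1-\alpha)(1-\alpha^2\beta)}
>\frac{1-\beta}{1-\alpha}=\beta.
\]
Thus $R$ is a copy of $Q(\lambda\alpha,\lambda\beta)$ with $1<\lambda<\frac1\beta$, and Lemma~\ref{lem:complete} with $m=3$ covers all odd $n \ge 7$.
\end{proof}


\section{Quadrangles for $n=3$\label{sec:three}}

The following is the detailed form of Theorem~\ref{thm:main}(vi). Our $Q(\alpha,\beta)$ has the same affine type as in \cite{richter2024}, and the families are numbered as there. Put
\begin{align*}
f_{\mathrm{II}}&=\alpha(1-\alpha)\beta^2+\beta-1,\\
f_{\mathrm{III}}&=(1-\alpha)\beta^2-(1-3\alpha+\alpha^2)\beta-\alpha,\\
f_{\mathrm{IV}}&=(\alpha-\alpha^2)\beta^3+(1-2\alpha+2\alpha^2)\beta^2+(-1+2\alpha-4\alpha^2+\alpha^3)\beta+\alpha^2.
\end{align*}

\begin{thm}[{Richter \cite[Theorem 18]{richter2024}}]\label{thm:three}
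The $3$-gc-self-affine convex quadrangles are the trapezoids (family I) and the copies of those $Q(\alpha,\beta)$, $0<\alpha<\beta<1$, for which $f_{\mathrm{II}}$, $f_{\mathrm{III}}$ or $f_{\mathrm{IV}}$ vanishes (families II, III, IV). For every $\alpha \in (0,1)$, each of these polynomials has exactly one zero $\beta \in (\alpha,1)$. For $f_{\mathrm{II}}$ and $f_{\mathrm{III}}$ the zeros are, respectively,
\[
\frac{-1+\sqrt{1+4\alpha-4\alpha^2}}{2\alpha(1-\alpha)}
\quad\text{and}\quad
\frac{1-3\alpha+\alpha^2+\sqrt{1-2\alpha+7\alpha^2-6\alpha^3+\alpha^4}}{2(1-\alpha)}.
\]
\end{thm}

\begin{proof}
\emph{Step 1. A criterion.}
Let $Q$ be a $3$-gc-self-affine non-trapezoid. The first cut gives a copy of $Q$ and a quadrangle $R$ made of two copies of $Q$. Let $(\alpha,\beta)$, $\alpha<\beta$, be the pair of the single copy along the two sides that are cut. By Lemma~\ref{lem:product}, the pair of $Q$ on these sides has an entry less than $\alpha$. So it is not $(\alpha,\beta)$ and must be $(\kappa\alpha,\kappa\beta)$. Dividing it by $(\alpha,\beta)$ or by $(\beta,\alpha)$, we see that $R$ has one of the pairs
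\begin{equation}\label{eq:required}
(\kappa,\kappa),\qquad \left(\frac{\kappa\alpha}{\beta},\frac{\kappa\beta}{\alpha}\right),
\end{equation}
with both entries less than $1$. In either case $\kappa<1$.

Conversely, suppose that a quadrangle from Lemma~\ref{lem:two} has one of the pairs \eqref{eq:required}, with both entries less than $1$. Then Lemma~\ref{lem:product} gives a gc-dissection of $Q(\kappa\alpha,\kappa\beta)$ into three copies of $Q(\alpha,\beta)$, so $Q(\alpha,\beta)$ is $3$-gc-self-affine. It remains to decide when this condition holds.

\emph{Step 2. The equations.}
If a pair from \eqref{eq:required} is one of the defining pairs $(\kappa^j\alpha\beta,\kappa^j\alpha\beta)$ and $(\kappa^j\alpha^2,\kappa^j\beta^2)$ of Lemma~\ref{lem:two}, then $\kappa=\kappa^j\alpha\beta$. Since $\kappa<1$, this forces $j=0$. We get the equation
\[
\kappa=\alpha\beta,
\]
which is equivalent to $f_{\mathrm{II}}=0$. It is also sufficient, as we may take $R=T(\alpha\beta)$.

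The second pair of $T(\kappa^j\alpha\beta)$ is $(1,1)$ and is not admissible. This leaves the second pair of $Q(\kappa^j\alpha^2,\kappa^j\beta^2)$. Its entries are less than $1$ and its quotient is $\alpha^2/\beta^2$, the same as that of the right-hand pair in \eqref{eq:required}. So it occurs in \eqref{eq:required} if and only if its larger entry $\frac{1-\kappa^j\beta^2}{1-\kappa^j\alpha^2}$ equals $\frac{\kappa\beta}{\alpha}=\frac{1-\beta}{\alpha(1-\alpha)}$, that is,
\[
g_j:=\alpha(1-\alpha)(1-\kappa^j\beta^2)-(1-\beta)(1-\kappa^j\alpha^2)=0.
\]
Substituting $\kappa$ from \eqref{eq:second} and expanding gives
\begin{align*}
g_0&=-(1-\alpha)(1-\beta)(1-\alpha\beta),\\
(1-\alpha)\beta\,g_1&=\alpha\beta(1-\alpha)(1-\alpha-\beta+\beta^2)-(1-\beta)\big((1-\alpha)\beta-\alpha^2(1-\beta)\big)\\
&=f_{\mathrm{IV}},\\
\frac{(1-\alpha)^2\beta^2}{\beta-\alpha}\,g_2&=\alpha(1-\alpha)\beta^2(2-\alpha-\beta)-(1-\beta)(\alpha+\beta-2\alpha\beta)\\
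&=(1-\alpha\beta)f_{\mathrm{III}}.
\end{align*}
Thus $j=0$ is impossible, $j=1$ gives family IV, and $j=2$ gives family III.

\emph{Step 3. The zeros.}
Fix $\alpha \in (0,1)$. The three polynomials are convex for $\beta \ge 0$, because their coefficients of $\beta^2$ and $\beta^3$ are non-negative. At $\beta=\alpha$ they take the negative values $-(1-\alpha)(1-\alpha^3)$, $-2\alpha(1-\alpha)^2$ and $-\alpha(1-\alpha)^4$. At $\beta=1$ they take the positive values $\alpha(1-\alpha)$, $\alpha(1-\alpha)$ and $\alpha(1-\alpha)^2$. So each has exactly one zero in $(\alpha,1)$. For the two quadratics it is the larger root, which gives the stated formulas.
\end{proof}


\end{document}
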